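\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\MTM}{\mathrm{MTM}}
\newcommand{\MTS}{\mathrm{MTS}}
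\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\mult}{mult}

\title[Weights of holonomic modules and $b$-functions]{Weight filtrations and mod $b$-functions of arbitrary holonomic $\sD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\H{o}rincz and Yang described the weight filtration on the localization of a simple holonomic $\sD$-module along a function $f$ by Bernstein--Sato equations taken modulo powers of $s+\alpha$. In this paper, we remove the simplicity hypothesis. First, we show that every algebraic holonomic $\sD$-module, regular or not, has a canonical weight filtration, which is functorial and has semisimple graded pieces. Second, we show that on any localized module this filtration is cut out by a single congruence, in which each generator is multiplied by a power of $s+\alpha$ recording its weight on $\{f\neq0\}$. The same congruence computes the weights on the localization of any mixed Hodge or mixed twistor module. We deduce bounds for weight levels by multiplicities of roots of power $b$-functions. Finally, we use these congruences to characterize the canonical filtration in purely algebraic terms.
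\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a non-zero regular function on a smooth quasi-projective complex variety $X$, and let $j\colon U=\{f\neq0\}\hookrightarrow X$. We call a holonomic algebraic $\sD_X$-module $\cM$ \emph{localized} if $f$ acts bijectively on it. The \emph{$b$-function} $b_m(s)$ of a section $m\in\cM$ is the monic polynomial of least degree with
\[ b_m(s)\,mf^s\in\sD_X[s]\cdot mf^{s+1}.\]

Fix $\alpha\in\C$. If $\cM=\cS_f$ with $\cS$ \emph{simple}, the theory of twistor $\sD$-modules puts a weight filtration on $\cM f^{-\alpha}=\cM[s]f^s/(s+\alpha)$, which we normalize to start at $0$. L\H{o}rincz and Yang \cite[Theorem 1.6 and Corollary 1.7]{LY} proved the following. Take $0\neq e\in\cM$ such that $b_e(s)$ has no root in $-\alpha+\Z_{\geq0}$. Then $mf^{-\alpha}$ lies in $W_k$ if and only if, locally, some $P\in\sD_X[s]$ satisfies
\begin{equation}\label{eq:LY}
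P\cdot ef^s\equiv(s+\alpha)^k\,mf^s \pmod{(s+\alpha)^{k+1}\cM[s]f^s}.
\end{equation}
This is an elementwise form of the equality between Jantzen and weight filtrations for pure objects \cite{BB,DV}. It is implemented, again for simple modules, in \cite{LP}.

Without simplicity there are two obstacles. A holonomic module does not come with a weight filtration, and \eqref{eq:LY} gives the wrong answer even when $\cM$ is a mixed Hodge module (Example \ref{ex:log}). We construct a weight filtration on every holonomic module (Theorem \ref{thm:canonical}) and find the congruence that computes it on every localized module (Theorem \ref{thm:main}). We then show that such congruences determine the filtration completely (Theorem \ref{thm:criterion}).

\subsection{Weights on holonomic $\sD$-modules}
Let $\MTM(X)$ be Mochizuki's category of purely imaginary algebraic mixed twistor $\sD$-modules. The facts that we use about it are listed in \S\ref{sec:twistor}. Unless stated otherwise, a \emph{filtration} $L$ of a holonomic module is a finite increasing exhaustive filtration by $\sD$-submodules with $L_{-1}=0$.

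\begin{definition}
A filtration $L$ of $\cK$ is \emph{of weight type} if there is a $\sD_X$-linear embedding of $\cK$ into some $\cN\in\MTM(X)$ with $L_k\cK=\cK\cap W_k\cN$ for all $k$. An object $\cN\in\MTM(X)$ is \emph{normalized} if $W_{-1}\cN=0$ and $W_0\cN$ is the socle of the underlying $\sD_X$-module.
\end{definition}

The image of $\cK$ is not required to be a twistor subobject. Replacing $\cN$ by $\cN/W_{-1}\cN$, we may always assume that $\cN$ has weights $\geq0$.

\begin{thm}\label{thm:canonical}
Every holonomic $\sD_X$-module $\cK$ has a largest filtration of weight type, denoted by $W_\bullet\cK$. It has the following properties.
\begin{enumerate}
\item[(i)] $W_0\cK$ is the socle of $\cK$, and each $\gr^W_k\cK$ is semisimple.
\item[(ii)] Every $\sD_X$-linear map preserves $W$, and injective maps are strict.
\item[(iii)] If $\cK$ underlies a normalized mixed twistor $\sD$-module, then $W$ is the twistor weight filtration. This applies to $\cS_ff^{-\alpha}$ for $\cS$ simple.
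\end{enumerate}
\end{thm}

For local systems, this is in the spirit of the weight filtrations on completions of the fundamental group \cite{Morgan,Hain}. Twistor structures on deformations of local systems appear in work of Simpson \cite{Simpson} and Bakker--Brunebarbe--Tsimerman \cite{BBT}. Like the latter, we work with the twistor structure on $\Ext$ groups.

\subsection{Weighted mod $b$-functions}
Let $\cM$ be any localized holonomic module and $L$ a filtration of $\cM|_U$. We write $L_q\cM=j_+(L_q(\cM|_U))\subseteq\cM$. Over an affine open subset of $X$, choose finitely many sections $e_i\in\cM$ and integers $q_i\geq0$ such that
\begin{itemize}
\item for each $q$, the $e_i$ with $q_i\leq q$ generate $L_q\cM|_U$ over $\sD_U$;
\item no $b_{e_i}(s)$ has a root in $-\alpha+\Z_{\geq0}$.
\end{itemize}
The second condition is achieved by multiplying the $e_i$ by a high power of $f$. For $k\geq0$, let $J_k(\cM)\subseteq\cM f^{-\alpha}$ be the set of $mf^{-\alpha}$ for which there are $P_i\in\sD_X[s]$ with
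\begin{equation}\label{eq:main}
\sum_i(s+\alpha)^{q_i}P_i\cdot e_if^s\equiv(s+\alpha)^k\,mf^s \pmod{(s+\alpha)^{k+1}\cM[s]f^s}.
\end{equation}
These sets do not depend on the choices, and form a filtration $J$ of $\cM f^{-\alpha}$ (Lemma \ref{lem:J}). Our main result is the following.

\begin{thm}\label{thm:main}
Let $\cM$ be any localized holonomic $\sD_X$-module and $\alpha\in\C$.
\begin{enumerate}
\item[(a)] If $L=W_\bullet(\cM|_U)$, then $J=W_\bullet(\cM f^{-\alpha})$. That is, the weight level of $mf^{-\alpha}$ is the least $k$ for which \eqref{eq:main} is solvable.
\item[(b)] More generally, if $L$ is induced by an embedding of $\cM|_U$ into $\cN_U\in\MTM(U)$, then $J$ is induced by the weight filtration of $j_*(\cN_Uf^{-\alpha})$. In particular, \eqref{eq:main} computes the weight filtration on the twisted localization of every mixed twistor $\sD$-module with weights $\geq0$.
\end{enumerate}
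\end{thm}

The condition on the weights in (b) is only a normalization, and the last assertion also holds for mixed Hodge modules (Remark \ref{rem:hodge}). When $\cM=\cS_f$, one generator with $q_1=0$ suffices and \eqref{eq:main} becomes \eqref{eq:LY}. For mixed objects, the usual description of these weights goes through the relative monodromy filtration, which is built recursively \cite{WeilII,SZ,Kashiwara,Saito,MTM}. The congruence \eqref{eq:main} replaces the recursion by one equation, and it remains valid for submodules on which no twistor structure is given.

Next, we compare weights with multiplicities of roots. Following \cite{LY}, let $b^{(k)}_m(s)$ be the monic polynomial of least degree with $b_m^{(k)}(s)mf^s\in\sD_X[s]\,mf^{s+k}$, and put $\nu_{m,\alpha}=\lim_{k\to\infty}\mult_{s=-\alpha}b^{(k)}_m(s)$. Let $\iota$ be the graph embedding of $f$, and let $n_\alpha(\cM)$ be the nilpotency index of $s+\alpha$ on $\gr_V^\alpha\iota_+\cM$. For a section $w$ of $\cM$ or of $\iota_+\cM$, denote by $w^{(q)}$ its image modulo $L_{q-1}$.

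\begin{corollary}\label{cor:mult}
Let $L$ be of weight type and $0\neq m\in\cM$. Let $\omega_{m,\alpha}$ be the least $k$ with $mf^{-\alpha}\in J_k(\cM)$, and set
\[ \nu^L_{m,\alpha}=\max_{q\geq0,\ m^{(q)}\neq0}\bigl(q+\nu_{m^{(q)},\alpha}\bigr),\qquad h_\alpha=\max_{\gr^L_q\cM\neq0}\bigl(q+n_\alpha(\gr_q^L\cM)\bigr).\]
\begin{enumerate}
\item[(i)] $J_k(\cM)$ consists of the values at $s=-\alpha$ of those $w\in V^\alpha\iota_+\cM$ such that
\[ q+\mult_{s=-\alpha}b_{w^{(q)}}(s)\leq k\quad\text{for all $q\geq0$ with $w^{(q)}\neq0$.}\]
\item[(ii)] We have $\omega_{m,\alpha}\leq\nu^L_{m,\alpha}\leq h_\alpha$, and $\omega_{m,\alpha}=h_\alpha$ if and only if $\nu^L_{m,\alpha}=h_\alpha$.
\item[(iii)] The largest jump of $J$ is $h_\alpha$. If $m$ generates $\cM|_U$ and $b_m(s)$ has no root in $-\alpha-\Z_{>0}$, then $\omega_{m,\alpha}=\nu^L_{m,\alpha}=h_\alpha$.
\end{enumerate}
\end{corollary}

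For $\cM=\cS_f$, these statements are contained in \cite[Proposition 1.2, Theorem 1.3 and \S1.3.1]{LY}.

\subsection{An algebraic characterization}
Theorem \ref{thm:main} takes the weights on $U$ as input, and these were defined by twistor theory. They can also be recovered from congruences. Assume $X$ is projective, and fix divisors $D_1,\dots,D_r$ on $X\times X$ whose set-theoretic intersection is the diagonal. Fix also a finite affine cover of $X\times X$ with local equations for the $D_i$. For holonomic modules $\cT,\cK$ and $I\subseteq\{1,\dots,r\}$, put
\[ C_I(\cT,\cK)=(\bD\cT\boxtimes\cK)\bigl(*\textstyle\sum_{i\in I}D_i\bigr).\]
A filtration $L$ of $\cK$ gives the filtration $\bD\cT\boxtimes L$. Hence \eqref{eq:main} with $\alpha=0$ defines a filtration $J$ of $C_I(\cT,\cK)$ on each chart.

\begin{thm}\label{thm:criterion}
Let $X$ be projective and let $L$ be a filtration of $\cK$ with $\gr^L\cK$ semisimple. Then $L$ is of weight type if and only if the following hold for all composition factors $\cT$ of $\cK$ and all $q,k,I$.
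\begin{enumerate}
\item The local filtrations $J$ of $C_I(\cT,L_q\cK)$ glue, and are preserved by the localization maps $C_I\to C_{I'}$ for $I\subseteq I'$.
\item The modules $\gr^J_kC_I(\cT,L_q\cK)$ are semisimple.
\item The sequence
\[0\to J_kC_I(\cT,L_{q-1}\cK)\to J_kC_I(\cT,L_q\cK)\to J_kC_I(\cT,\gr^L_q\cK)\to0\]
is exact, where $\gr_q^L\cK$ is placed in degree $q$.
\end{enumerate}
Thus $W_\bullet\cK$ is the largest filtration with semisimple graded pieces satisfying \textup{(1)--(3)}.
\end{thm}

\begin{corollary}\label{cor:galois}
For any smooth quasi-projective $X$, holonomic $\cK$ and field automorphism $\sigma$ of $\C$, we have $W_k(\cK^\sigma)=(W_k\cK)^\sigma$.
\end{corollary}

\section{$V$-filtrations and mixed twistor $\sD$-modules}

In this section, we fix notation and collect the input from twistor theory. Arguments with sections are made over affine open subsets of $X$.

\subsection{Two lattices}
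We use the $\C$-indexed $V$-filtration on $\iota_+\cK=\cK[\partial_t]$, with $\C$ ordered lexicographically and $s=-\partial_tt$, as in \cite[\S2]{LY}. It is exhaustive, and its jumps lie in finitely many cosets of $\Z$. Each $V^\beta$ is coherent over $\sD_X\langle s,t\rangle$ and is an exact functor of the holonomic module $\cK$, and $s+\beta$ is nilpotent on $\gr_V^\beta$. If $\cM$ is localized, then $\iota_+\cM=\cM[s]f^s$, where $t$ acts by $s\mapsto s+1$, and $tV^\beta=V^{\beta+1}$.

Put $u=s+\alpha$, $R=\C[s]_{(u)}$ and $\sD_R=\sD_X\otimes_\C R$. For $\cM$ localized, set
\[ \Lambda(\cM)=\cM[s]f^s\otimes_{\C[s]}R,\qquad \Lambda^!(\cM)=V^{>\alpha}\iota_+\cM\otimes_{\C[s]}R.\]
Since $s+\beta$ is a unit of $R$ for $\beta\neq\alpha$, the module $V^\beta\otimes R$ equals $\Lambda$ for $\beta\leq\alpha$ and $\Lambda^!$ for $\beta>\alpha$. Hence
\[ \Psi(\cM):=\Lambda(\cM)/\Lambda^!(\cM)=\gr_V^\alpha\iota_+\cM.\]
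We write $[w]\in\Psi$ for the class of $w\in\Lambda$, $N$ for the action of $u$ on $\Psi$, and $ev\colon\Lambda\to\Lambda/u\Lambda=\cM f^{-\alpha}$ for evaluation at $s=-\alpha$. The functors $\Lambda,\Lambda^!,\Psi$ are exact. So for a localized submodule $\cM'\subseteq\cM$,
\begin{equation}\label{eq:exact}
\Lambda^!(\cM')=\Lambda(\cM')\cap\Lambda^!(\cM),\qquad \Lambda(\cM)/\Lambda(\cM')\text{ has no $u$-torsion}.
\end{equation}

\begin{lemma}\label{lem:gen}
Let $e_1,\dots,e_n\in\cM$ generate $\cM|_U$ over $\sD_U$.
\begin{enumerate}
\item[(i)] If no $b_{e_i}(s)$ has a root in $-\alpha+\Z_{\geq0}$, then $\sum_i\sD_R\,e_if^s=\Lambda^!(\cM)$.
\item[(ii)] If no $b_{e_i}(s)$ has a root in $-\alpha-\Z_{>0}$, then $\sum_i\sD_R\,e_if^s=\Lambda(\cM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E_k=\sum_i\sD_X[s]\,e_if^{s+k}=t^kE_0$, a decreasing sequence of $\sD_X\langle s,t\rangle$-modules. Their union is stable under $f^{-1}$. It equals $\cM[s]f^s$, because $(Pe_i)f^s=(f^sPf^{-s})\cdot e_if^s$ with $f^sPf^{-s}\in\sD_U[s]$ for $P\in\sD_U$. If $b_{e_i}(-\alpha+k)\neq0$ for all $i$, the functional equations give $E_k\otimes R=E_{k+1}\otimes R$. This proves (ii).

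In case (i), we get $E_0\otimes R=E_k\otimes R$ for all $k\geq0$. As $E_k\subseteq V^{>\alpha}$ for $k\gg0$, it follows that $E_0\otimes R\subseteq\Lambda^!$. Conversely, $V^{>\alpha}$ is finitely generated, so it lies in some $E_{-k}$ with $k\geq 0$. Then $V^{>\alpha+k}\subseteq E_0$, and hence $\Lambda^!\subseteq E_0\otimes R$.
\end{proof}

\subsection{Relative monodromy filtrations}
Let $\Psi$ be a module with a nilpotent endomorphism $N$ and a finite $N$-stable filtration $L$. A \emph{relative monodromy filtration} is a finite increasing $\Z$-indexed filtration $M$ with $NM_k\subseteq M_{k-2}$ that induces on each $\gr^L_q\Psi$ the monodromy filtration centered at $q$. It need not exist. By the Lefschetz decomposition, on $\gr^L_q\Psi$ we have, for $a\geq0$,
\begin{equation}\label{eq:sl2}
\ker N^a\subseteq M_{q+a-1},\qquad N^aM_{q+h}=M_{q+h-2a}\quad\text{if }h\leq a.
\end{equation}
Whether or not $M$ exists, define
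\[ \Pi_k=\{x\in\Psi\mid N^ix\in L_{k-i}\text{ for all }i\geq0\}.\]
These are filtered analogues of the lifts of primitive classes used in the canonical splittings of Kashiwara \cite[\S3]{Kashiwara}, Saito \cite[\S1]{Saito} and Deligne \cite{Deligne}.

\begin{lemma}\label{lem:rmf}
Assume that $M$ exists.
\begin{enumerate}
\item[(i)] $\Pi_k\subseteq M_k$.
\item[(ii)] If $x\in M_k$ and $N^ix\in L_p+L_{k-i}$ for all $i\geq0$, then $x-Ny\in\Pi_k$ for some $y\in L_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $x\in\Pi_k$ lies in $M_{k'}$ with $k'>k$, and has non-zero image $\bar x\in\gr^M_{k'}$. Let $q$ be minimal with $\bar x\in L_q\gr^M_{k'}$. Then $q\leq k$, so $i=k'-q$ is positive. As $N^i$ is injective on $\gr^L_q\gr^M_{q+i}$, we have $N^i\bar x\notin L_{q-1}\gr^M_{q-i}$. But $N^ix\in L_{k-i}$ and $k-i\leq q-1$, a contradiction.

(ii) We use induction on $p$, the case $L_p=0$ being trivial. Put $i=\max(0,k-p+1)$, so that $N^ix\in L_p\cap M_{k-2i}$. Since $k+2-p\leq i+1$, \eqref{eq:sl2} gives $y\in L_p\cap M_{k+2}$ with $N^i(x-Ny)\in L_{p-1}$. Set $x'=x-Ny\in M_k$. For $i'\geq i$ we have $N^{i'}x'\in L_{p-1}$. For $0\leq i'<i$ we have $k-i'\geq p$, so $N^{i'}x'\in L_{k-i'}$. Thus the induction hypothesis applies to $x'$ and $p-1$.
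\end{proof}

\subsection{Recollection of mixed twistor $\sD$-modules}\label{sec:twistor}
The objects of $\MTM(X)$ are the algebraic mixed twistor $\sD$-modules \cite[Chapter 14]{MTM} whose KMS spectrum lies in $\mathbb R\times\sqrt{-1}\,\mathbb R$. For these the value $\lambda=1$ is generic, so specialization at $\lambda=1$ commutes with the standard functors; see also \cite[\S2.2]{LY}. We denote an object and its underlying $\sD$-module by the same letter. The symbols $\Hom$, $\Ext$ and $\soc$ always refer to $\sD$-modules. Let $\MTS=\MTM(\mathrm{pt})$ be the category of mixed twistor structures, let $a$ denote the map to a point, and write $H\otimes\cT$ for the external product with $H\in\MTS$. We use the following results of Mochizuki.

\begin{enumerate}
\item[(T1)] The category $\MTM(X)$ is abelian, and the functor to holonomic modules is exact and faithful. Morphisms are strict for the weight filtration. A pure object is a direct sum of objects with simple underlying module, and every simple holonomic module underlies a pure object of any given weight. See \cite[Chapter 7]{MTM} and \cite[Theorem 19.4.1]{Wild}.

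\item[(T2)] Duality, external products, open restrictions, and the functors $j_*,j_!$ for the complement of a divisor lift to exact functors. Duality negates weights and external products add them. On $U$, the twist by $f^{-\alpha}$ lifts and preserves weights. For $Y$ projective, $a_+$ lifts to a triangulated functor $D^b\MTM(Y)\to D^b\MTS$, and $H^ia_+$ sends pure objects of weight $k$ to pure objects of weight $k+i$. See \cite[Chapters 7, 11, 13, 14]{MTM}.

\item[(T3)] The functor $\phi=\gr_V^0\iota_+$ lifts to an exact functor, which is the identity on objects supported on $\{f=0\}$. Let $\cN=j_*\cN_U$ and $L_q\cN=j_*W_q\cN_U$. Then the action of $s$ on $(\phi\cN,\phi L_\bullet\cN)$ has a relative monodromy filtration $M$, and $W_k(\phi\cN)=M_{k-1}$. See \cite[\S4.2, \S7.1]{MTM}.

\item[(T4)] Let $\Delta$ be the diagonal of $X$. The formula $R\Hom(\cT,\cN)=a_+\Delta^!(\bD\cT\boxtimes\cN)$ lifts $R\Hom(\cT,\cN)$ to $D^b\MTS$. Here $\Delta_+\Delta^!$ is given by the \v{C}ech complex of localizations. The lifted functor $R\Hom(\cT,-)$ is right adjoint to $H\mapsto H\otimes\cT$, compatibly with the adjunction for $\sD$-modules. This is part of the six functor formalism \cite[Chapter 14]{MTM}.
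\end{enumerate}

By (T4), the groups $\Ext^i(\cT,\cN)$ and their long exact sequences lie in $\MTS$, and the evaluation map $\Hom(\cT,\cN)\otimes\cT\to\cN$ is a morphism in $\MTM(X)$.

\begin{lemma}\label{lem:twistorweight}
Let $\cN_U\in\MTM(U)$, $\cN=j_*\cN_U$ and $L_q\cN=j_*W_q\cN_U$. Then $\Psi(\cN)$ has a relative monodromy filtration $M$, and the twistor weight filtration of $\cN f^{-\alpha}$ is
\[ W_k(\cN f^{-\alpha})=ev\{w\in\Lambda(L_k\cN)\mid[w]\in M_{k-1}\}.\]
\end{lemma}

\begin{proof}
Twisting by $f^{-\alpha}$ shifts $s$ and the $V$-filtration by $\alpha$ \cite[Lemma 2.5]{LY}, so we may assume $\alpha=0$. Then $M$ exists by (T3). For any holonomic $\cK$, consider the natural projection $\iota_+\cK\to\iota_+\cK/\partial_t\iota_+\cK=\cK$. If $\cK$ is localized, this is $ev$. If $\cK$ is supported on $\{f=0\}$, then $V^{>0}\iota_+\cK=0$ and the projection gives the identification $\phi\cK=\cK$.

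Put $\cL=L_k\cN$ and $\cL'=ev(\Lambda^!(\cL))$. Then $\cL'|_U=\cL|_U$, and $\cL'$ maps to zero in every quotient of $\cL$ supported on $\{f=0\}$. So $\cL'$ is the image of $j_!j^*\cL\to\cL$, which is a twistor subobject. Since $W_k\cN$ and $\cL$ agree on $U$ and $\cN/\cL$ has no $f$-torsion, we have $\cL'\subseteq W_k\cN\subseteq\cL$. The map $ev$ induces the surjection $\phi\cL\to\phi(\cL/\cL')=\cL/\cL'$. By strictness, it sends $W_k(\phi\cL)=M_{k-1}\cap\phi\cL$ onto $W_k\cN/\cL'$.
\end{proof}

\section{The weight filtration of a holonomic $\sD$-module}

In this section, we prove Theorem \ref{thm:canonical} by embedding holonomic modules into normalized objects.

\begin{lemma}\label{lem:hom}
Let $\cT,\cN\in\MTM(X)$.
\begin{enumerate}
\item[(i)] If they are pure of weights $p$ and $q$, then $\Hom(\cT,\cN)$ is pure of weight $q-p$.
\item[(ii)] If $\cT$ has weights $\geq0$ and $\cN$ is normalized, then every $\sD_X$-linear map $\cT\to\cN$ preserves the weight filtrations.
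\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=\Hom(\cT,\cN)$. For (i), we may assume that $\cT$ is simple. Then the evaluation map $H\otimes\cT\to\cN$ is injective, so $H\otimes\cT$ is pure of weight $q$.

For (ii), each $\gr^W_p\cT$ is semisimple, so $\Hom(\gr^W_p\cT,\cN)=\Hom(\gr^W_p\cT,W_0\cN)$. This is pure of weight $-p\leq0$. By left exactness, $H$ has weights $\leq0$. Hence $H\otimes W_k\cT$ has weights $\leq k$, and the evaluation map sends it into $W_k\cN$.
\end{proof}

\begin{lemma}\label{lem:univ}
Let $\cN\in\MTM(X)$, let $\cT$ be simple of weight $0$, and let $H\subseteq\Ext^1(\cT,\cN)$ be a subobject in $\MTS$. There is an exact sequence
\[0\to\cN\to\cE\to H\otimes\cT\to0\]
in $\MTM(X)$ such that $H$ maps to zero in $\Ext^1(\cT,\cE)$. If $\cN$ is normalized, so is $\cE$.
\end{lemma}

\begin{proof}
We first recall why $\MTS$ has homological dimension at most one. Its objects are filtered vector bundles on $\mathbb P^1$, glued from two charts. Since extensions of pure objects of equal weight split, an extension of $A$ by $B$ is described by an off-diagonal block of the gluing matrix that strictly lowers weights. Every such block defines an extension. These blocks lift along any surjection $B'\to B$, because it is strict. So $\Ext^1_{\MTS}(A,-)$ is right exact, and the Yoneda groups of degree $\geq2$ vanish.

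Therefore $R\Hom(\cT,\cN)$ is the direct sum of its shifted cohomology objects, and the inclusion of $H$ comes from a morphism $H[-1]\to R\Hom(\cT,\cN)$. By adjunction we obtain $H\otimes\cT\to\cN[1]$, that is, an extension $\cE$. Its connecting map
\[ H=\Hom(\cT,H\otimes\cT)\to\Ext^1(\cT,\cN)\]
is the inclusion, up to sign. So $H$ maps to zero in $\Ext^1(\cT,\cE)$.

A simple submodule of $\cE$ not contained in $\cN$ would give a non-zero element in the kernel of the connecting map. Thus $\soc\cE=\soc\cN$. If $\cN$ is normalized, then $W_{-1}\cE$ meets $\soc\cE$ trivially, so it vanishes. Then $W_0\cE$ is semisimple and contains $W_0\cN=\soc\cE$, so $\cE$ is normalized.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\cK'\subseteq\cK$ be holonomic modules and let $\cN$ be normalized. Every $\sD_X$-linear map $\cK'\to\cN$ extends to a $\sD_X$-linear map $\cK\to\cN'$, for some normalized $\cN'$ containing $\cN$ as a subobject.
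\end{lemma}

\begin{proof}
By induction on the length, we may assume that $\cT=\cK/\cK'$ is simple. The obstruction lies in $\Ext^1(\cT,\cN)$. Apply Lemma \ref{lem:univ} with $H$ equal to this whole group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Give $\soc\cK$ a pure twistor structure of weight $0$. By Lemma \ref{lem:extend}, its identity map extends to a map from $\cK$ to a normalized object. This map is injective, since it is injective on the socle.

Now take any embedding of $\cK$ into a normalized $\cN$, and put $W_k\cK=\cK\cap W_k\cN$. We claim that
\begin{equation}\label{eq:largest}
\varphi(L_k\cK_1)\subseteq W_k\cK
\end{equation}
for every $\sD_X$-linear map $\varphi\colon\cK_1\to\cK$ and every filtration $L$ of weight type on $\cK_1$. Indeed, let $L$ be induced from $\cN_1$, with weights $\geq0$. By Lemma \ref{lem:extend}, $\varphi$ extends to a map $\cN_1\to\cN'$ with $\cN'\supseteq\cN$ normalized. By Lemma \ref{lem:hom}(ii), $\varphi(L_k\cK_1)\subseteq\cK\cap W_k\cN'=W_k\cK$.

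Taking $\varphi=\mathrm{id}$ in \eqref{eq:largest} shows that $W$ is the largest filtration of weight type. In particular, it does not depend on $\cN$. This gives (iii) and the strictness of injections, while \eqref{eq:largest} gives functoriality. Finally, $W_0\cK=\cK\cap\soc\cN=\soc\cK$, and $\gr^W_k\cK\subseteq\gr^W_k\cN$ is semisimple. The last sentence of (iii) follows from the next lemma.
\end{proof}

\begin{lemma}\label{lem:jstar}
Let $j\colon U\to X$ be the complement of a divisor. If $\cN_U$ is normalized, so is $j_*\cN_U$.
\end{lemma}

\begin{proof}
The module $\cN=j_*\cN_U$ has no non-zero submodule supported on the divisor. Hence $W_{-1}\cN=0$, and $W_0\cN$ is semisimple. If $\cS\subseteq\cN$ is simple, then $\cS|_U$ is simple and so lies in $W_0\cN_U$. Thus $\cS\cap W_0\cN\neq0$, and $\cS\subseteq W_0\cN$.
\end{proof}

\section{The weight filtration on the localization}

In this section, we prove Theorem \ref{thm:main}. All modules are localized and carry a filtration $L$ by localized submodules. Submodules and quotients get the induced filtrations. We put $L_q\Psi=\Psi(L_q\cM)$.

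\subsection{A weighted lattice}
Define
\[ \Lambda^L(\cM)=\sum_{q\geq0}u^q\Lambda^!(L_q\cM),\qquad Q(\cM)=\Lambda(\cM)/\Lambda^L(\cM),\]
\[ Z_k(\cM)=\{w\in\Lambda(\cM)\mid u^kw\in\Lambda^L(\cM)\}\qquad(k\geq0).\]
Since $N$ is nilpotent, $Q$ is a quotient of $\Lambda/u^c\Lambda$ for $c\gg0$. So $Q$ is a holonomic $\sD_X$-module on which $u$ is nilpotent.

\begin{lemma}\label{lem:J}
We have $J_k(\cM)=ev(Z_k(\cM))$. Equivalently, $mf^{-\alpha}\in J_k(\cM)$ if and only if the image of $u^kmf^s$ in $Q(\cM)$ lies in $u^{k+1}Q(\cM)$.
\end{lemma}

\begin{proof}
Both descriptions amount to $u^kmf^s\in\Lambda^L+u^{k+1}\Lambda$. By Lemma \ref{lem:gen}(i), $\Lambda^L=\sum_iu^{q_i}\sD_R\,e_if^s$. So the condition is \eqref{eq:main} with denominators allowed from $R$. Multiplying by a common denominator $c(s)$ with $c(-\alpha)=1$ gives \eqref{eq:main} itself, since $c(s)u^k\equiv u^k$ modulo $u^{k+1}$.
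\end{proof}

\begin{lemma}\label{lem:Z}
An element $w\in\Lambda(L_k\cM)$ lies in $Z_k(\cM)$ if and only if $[w]\in\Pi_{k-1}$. Moreover,
\[ J_k(\cM)=ev\{w\in\Lambda(L_k\cM)\mid[w]\in\Pi_{k-1}\}.\]
\end{lemma}

\begin{proof}
Let $w\in Z_k$, and write $u^kw=\sum_qu^qw_q$ with $w_q\in\Lambda^!(L_q\cM)$. For $i\geq0$, the element
\[ u^iw-\sum_{q\geq k-i}u^{q+i-k}w_q\]
lands in $\Lambda(L_{k-i-1}\cM)$ after multiplication by $u^k$. By \eqref{eq:exact}, it lies there itself. Hence $N^i[w]\in L_{k-1-i}\Psi$, that is, $[w]\in\Pi_{k-1}$. For the same reason, $w-\sum_{q>k}u^{q-k}w_q$ lies in $Z_k\cap\Lambda(L_k\cM)$, and it has the same image as $w$ under $ev$. So $J_k=ev(Z_k\cap\Lambda(L_k\cM))$.

Conversely, let $w\in\Lambda(L_k\cM)$ with $[w]\in\Pi_{k-1}$. We show that $w\in Z_k$ by induction on $k$. Since $[w]\in L_{k-1}\Psi$, \eqref{eq:exact} lets us write $w=w_k+w'$ with $w_k\in\Lambda^!(L_k\cM)$ and $w'\in\Lambda(L_{k-1}\cM)$. If $k=0$, then $w'=0$ and we are done. Otherwise $[uw']=N[w]\in\Pi_{k-2}$, so $uw'\in Z_{k-1}$ by induction. Therefore $u^kw=u^kw_k+u^{k-1}(uw')\in\Lambda^L$.
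\end{proof}

\begin{prop}\label{prop:mixed}
Let $\cN_U\in\MTM(U)$ have weights $\geq0$, and put $\cN=j_*\cN_U$ and $L_q\cN=j_*W_q\cN_U$. Then $J_\bullet(\cN)$ is the twistor weight filtration of $\cN f^{-\alpha}$.
\end{prop}

\begin{proof}
We compare Lemma \ref{lem:Z} with Lemma \ref{lem:twistorweight}. Lemma \ref{lem:rmf}(i) gives $J_k\subseteq W_k$. Conversely, let $w\in\Lambda(L_k\cN)$ with $[w]\in M_{k-1}$. Lemma \ref{lem:rmf}(ii) with $p=k$ gives $w'\in\Lambda(L_k\cN)$ with $[w-uw']\in\Pi_{k-1}$. Hence $ev(w)=ev(w-uw')\in J_k$.
\end{proof}

\begin{remark}\label{rem:hodge}
This argument uses only strictness, the functors $j_*,j_!$, the twist by $f^{-\alpha}$ and (T3). These are available for mixed Hodge modules \cite[\S2]{Saito}, with complex coefficients and rational $\alpha$. So Proposition \ref{prop:mixed} holds for them as well.
\end{remark}

\subsection{Passing to submodules}
Jantzen filtrations are in general not strictly compatible with submodules. We obtain strictness by counting lengths in $Q$.

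\begin{lemma}\label{lem:Qexact}
Let $\cM'\subseteq\cM$ and $\cM''=\cM/\cM'$. Then $\Lambda^L(\cM)\to\Lambda^L(\cM'')$ is surjective, and the sequence $0\to Q(\cM')\to Q(\cM)\to Q(\cM'')\to0$ is exact.
\end{lemma}

\begin{proof}
Surjectivity follows from the exactness of $\Lambda^!$. It remains to show that $\Lambda(\cM')\cap\Lambda^L(\cM)=\Lambda^L(\cM')$. Let $w=\sum_{q\leq p}u^qw_q\in\Lambda(\cM')$ with $w_q\in\Lambda^!(L_q\cM)$, and use induction on $p$. We have $w\in\Lambda(L_p\cM')$, so its image $u^p\bar w_p$ in $\Lambda(\gr^L_p\cM)$ lies in $\Lambda(\gr^L_p\cM')$. By \eqref{eq:exact}, $\bar w_p\in\Lambda^!(\gr_p^L\cM')$. Lift it to $w_p'\in\Lambda^!(L_p\cM')$. Then $w_p-w_p'\in\Lambda^!(L_{p-1}\cM)$, so the induction hypothesis applies to $w-u^pw_p'$.
\end{proof}

Let $c_k(\cM)$ be the length of the $\sD_X$-module $\ker(u^k|_{Q(\cM)})=Z_k(\cM)/\Lambda^L(\cM)$. The snake lemma, applied to $u^k$ on the sequence of Lemma \ref{lem:Qexact}, gives
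\begin{equation}\label{eq:subadd}
c_k(\cM)\leq c_k(\cM')+c_k(\cM'').
\end{equation}
Equality holds exactly when the connecting map vanishes. It is therefore equivalent to each of the following conditions:
\begin{gather}
Z_k(\cM)\to Z_k(\cM'')\text{ is surjective};\label{eq:surj}\\
Q(\cM')\cap u^kQ(\cM)=u^kQ(\cM').\label{eq:pure}
\end{gather}
Iterating \eqref{eq:subadd}, we get $c_k(\cM)\leq c_k(\gr^L\cM)=\sum_qc_k(\gr_q^L\cM)$. Equality holds here if and only if $Z_k(L_q\cM)\to Z_k(\gr^L_q\cM)$ is surjective for every $q$.

\begin{prop}\label{prop:sub}
Let $(\cN,L)$ be a filtered localized module such that $\gr^L\cN|_U$ is semisimple and $\Psi(\cN)$ has a relative monodromy filtration. For every localized submodule $\cM\subseteq\cN$ and all $k,q\geq 0$, the following hold.
\begin{enumerate}
\item[(i)] $c_k(\cM)=c_k(\gr^L\cM)$.
\item[(ii)] $J_k(\cM)=\cM f^{-\alpha}\cap J_k(\cN)$.
\item[(iii)] The sequence $0\to J_k(L_{q-1}\cM)\to J_k(L_q\cM)\to J_k(\gr^L_q\cM)\to0$ is exact.
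\end{enumerate}
\end{prop}

\begin{proof}
We first prove (i) for $\cN$ itself. Let $\bar w\in Z_k(\gr^L_q\cN)$, which means $u^k\bar w\in u^q\Lambda^!(\gr_q^L\cN)$. We must lift it to $Z_k(L_q\cN)$. If $k\leq q$, it lifts to $u^{q-k}\Lambda^!(L_q\cN)\subseteq Z_k(L_q\cN)$.

If $k>q$, then $N^{k-q}[\bar w]=0$. By \eqref{eq:sl2}, $[\bar w]$ lifts to some $x\in M_{k-1}\cap L_q\Psi$. We have $N^ix\in L_{q-1}$ for $i\geq k-q$, and $N^ix\in L_q\subseteq L_{k-1-i}$ for $i<k-q$. By Lemma \ref{lem:rmf}(ii) with $p=q-1$, we can change $x$ by an element of $L_{q-1}\Psi$ so that $x\in\Pi_{k-1}$. Choose $w\in\Lambda(L_q\cN)$ with $[w]=x$. After adding an element of $\Lambda^!(L_q\cN)$, we may assume that $w$ maps to $\bar w$. By Lemma \ref{lem:Z}, $w\in Z_k(L_q\cN)$, as required.

Now let $\cM\subseteq\cN$. Localized modules are equivalent to holonomic modules on $U$, so semisimplicity gives $\gr_q^L\cN\cong\gr_q^L\cM\oplus\gr_q^L(\cN/\cM)$. Hence
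\begin{align*}
c_k(\gr^L\cN)=c_k(\cN)&\leq c_k(\cM)+c_k(\cN/\cM)\\
&\leq c_k(\gr^L\cM)+c_k(\gr^L(\cN/\cM))=c_k(\gr^L\cN).
\end{align*}
Both inequalities are therefore equalities, for all $k$. The second gives (i). By \eqref{eq:pure}, the first gives $Q(\cM)\cap u^{k+1}Q(\cN)=u^{k+1}Q(\cM)$, and (ii) follows from Lemma \ref{lem:J}. In (iii), surjectivity follows from (i) and \eqref{eq:surj}. The rest follows from (ii) applied to $L_{q-1}\cM$ and $L_q\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (b), replacing $\cN_U$ by $\cN_U/W_{-1}\cN_U$ requires a word, since it changes the ambient object. Instead we shift all weights by an integer $c\geq0$ so that they become non-negative. This multiplies \eqref{eq:main} by $(s+\alpha)^c$, so it shifts $J$ by $c$ too. We may thus assume that $\cN_U$ has weights $\geq0$. Put $\cN=j_*\cN_U$. By (T1) and Lemma \ref{lem:twistorweight}, Proposition \ref{prop:sub} applies to $\cM\subseteq\cN$. Together with Proposition \ref{prop:mixed}, it gives
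\[ J_k(\cM)=\cM f^{-\alpha}\cap W_k(\cN f^{-\alpha}).\]

For (a), take $\cN_U$ normalized. It induces $W$ on $\cM|_U$. The twist $\cN_Uf^{-\alpha}$ is normalized, hence so is $\cN f^{-\alpha}$ by Lemma \ref{lem:jstar}. By Theorem \ref{thm:canonical}(ii) and (iii), the right-hand side above is $W_k(\cM f^{-\alpha})$.
\end{proof}

\section{Applications}

In this section, we deduce the remaining statements of the introduction and give two examples.

\subsection{Multiplicities of roots}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
For $w\in\Lambda$, let $o(w)$ be the least $\nu\geq0$ with $N^\nu[w]=0$. By the exactness of $\Psi$,
\begin{equation}\label{eq:order}
\begin{gathered}
w\in\Lambda(L_k\cM)\text{ and }[w]\in\Pi_{k-1}\\
\iff\ q+o(w^{(q)})\leq k\text{ for all $q\geq0$ with }w^{(q)}\neq0.
\end{gathered}
\end{equation}
For $w\in V^\alpha$ we have $o(w)=\mult_{s=-\alpha}b_w(s)$ by \cite[\S4.2]{LY}. Every element of $\Lambda$ is moved into $V^\alpha$ by some $c(s)$ with $c(-\alpha)=1$. So (i) follows from Lemma \ref{lem:Z}.

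Apply Lemma \ref{lem:gen}(i) to $\cM'=(\sD_Xm)_f$ with the generator $f^km$, for $k\gg0$. It shows that $\nu_{m,\alpha}$ is the least $\nu$ with $u^\nu mf^s\in\Lambda^!(\cM')$. By \eqref{eq:exact}, $\nu_{m,\alpha}=o(mf^s)$, and likewise for each $m^{(q)}$. So by \eqref{eq:order} and Lemma \ref{lem:Z},
\begin{equation}\label{eq:nu}
\nu^L_{m,\alpha}\leq k\iff m\in L_k\cM\text{ and }mf^s\in Z_k(\cM).
\end{equation}
In particular, $\omega_{m,\alpha}\leq\nu^L_{m,\alpha}$.

If $\gr^L_q\cM\neq0$, the nilpotency index of $u$ on $Q(\gr^L_q\cM)=\Lambda/u^q\Lambda^!$ is $q+n_\alpha(\gr^L_q\cM)$. By Proposition \ref{prop:sub}(i), the nilpotency index on $Q=Q(\cM)$ is $h=h_\alpha$. Since $L_h\cM=\cM$, \eqref{eq:nu} gives $\nu^L_{m,\alpha}\leq h$. If $\omega_{m,\alpha}\leq h-1$, then $m\in L_{h-1}\cM$ by Lemma \ref{lem:Z}, and $u^{h-1}mf^s$ maps into $u^hQ=0$ by Lemma \ref{lem:J}. Hence $\nu^L_{m,\alpha}\leq h-1$. This proves (ii).

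By Lemma \ref{lem:J}, $J_k(\cM)=\cM f^{-\alpha}$ if and only if $u^kQ=u^{k+1}Q$, that is, $k\geq h$. Under the hypothesis of (iii), $mf^{-\alpha}$ generates $\cM f^{-\alpha}$ by Lemma \ref{lem:gen}(ii). So $\omega_{m,\alpha}=h$.
\end{proof}

\subsection{Recognizing filtrations of weight type}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We give each composition factor $\cT$ a pure twistor structure of weight $0$.

Suppose $L$ is induced from $\cN\in\MTM(X)$, with weights $\geq0$. Then $\bD\cT\boxtimes L$ is induced from $\bD\cT\boxtimes\cN$. By Theorem \ref{thm:main}(b), on each chart the filtration $J$ of $C_I(\cT,L_q\cK)$ is induced by the weight filtration of $C_I(\cT,\cN)\in\MTM(X\times X)$. This gives (1) and (2), and (3) is Proposition \ref{prop:sub}(iii).

Conversely, assume (1)--(3). By induction on $q$, we construct $\cN_q\in\MTM(X)$ with weights in $[0,q]$ and an embedding $L_q\cK\hookrightarrow\cN_q$ that induces $L$. We start with $\cN_{-1}=0$. Suppose $\cN_{q-1}$ is given, and give $\cS=\gr^L_q\cK$ a pure twistor structure of weight $q$.

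\smallskip
\textbf{Step 1}: \emph{For each simple summand $\cT$ of $\cS$, the composite
\[ \Hom(\cT,\cS)\xrightarrow{\ \delta\ }\Ext^1(\cT,L_{q-1}\cK)\to\Ext^1(\cT,\cN_{q-1})\]
has image in $W_q\Ext^1(\cT,\cN_{q-1})$, where $\delta$ is the connecting map.}

Write $C(-)$ for the \v{C}ech complex with terms $C^p(-)=\bigoplus_{|I|=p}C_I(\cT,-)$. By (T4), $\Ext^i(\cT,-)=H^ia_+C(-)$. Put $G_kC^p=J_{k+p}C^p$. By (1), this is a finite filtration by subcomplexes, and the differential of $\gr^G_kC$ is zero.

For $\cS$ and $\cN_{q-1}$, the filtration $J$ is the twistor weight filtration, by Proposition \ref{prop:mixed}. In these two cases, (T2) shows that
\[ H^ia_+\gr^G_kC=\bigoplus_pH^{i-p}a_+\gr^W_{k+p}C^p\]
is pure of weight $k+i$. So $H^ia_+G_kC$ has weights $\leq k+i$, and $H^ia_+(C/G_kC)$ has weights $>k+i$.

By Lemma \ref{lem:hom}(i), $\Hom(\cT,\cS)$ is pure of weight $q$. Hence any of its elements $\xi$ lifts to $H^0a_+G_qC(\cS)$. By (3), the sequences
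\[0\to G_kC(L_{q-1}\cK)\to G_kC(L_q\cK)\to G_kC(\cS)\to0\]
are exact. The connecting map for $k=q$ therefore gives a lift $\eta\in H^1a_+G_qC(L_{q-1}\cK)$ of $\delta\xi$. The corresponding sequence of complexes $\gr^G_qC$ splits, since their differentials are zero and their terms are semisimple by (2). Thus $\eta$ maps to zero in $H^1a_+\gr^G_qC(L_{q-1}\cK)$, and so it comes from $H^1a_+G_{q-1}C(L_{q-1}\cK)$.

By Lemma \ref{lem:J}, $J$ is functorial for filtered maps. So the image of $\delta\xi$ in $\Ext^1(\cT,\cN_{q-1})$ comes from $H^1a_+G_{q-1}C(\cN_{q-1})$, which has weights $\leq q$.

\smallskip
\textbf{Step 2}: \emph{Construction of $\cN_q$.}
For each simple summand $\cT$ of $\cS$, apply Lemma \ref{lem:univ} with $H=W_q\Ext^1(\cT,\cN_{q-1})$. Let $\cE$ be the amalgamated sum of the resulting extensions over $\cN_{q-1}$. It has weights $\leq q$. By Step 1, the class of $L_q\cK$ maps to zero in $\Ext^1(\cS,\cE)$. So the embedding $L_{q-1}\cK\to\cN_{q-1}$ extends to a map $L_q\cK\to\cE$.

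Combined with the projection to $\cS$, this gives an embedding $L_q\cK\hookrightarrow\cE\oplus\cS$ into an object of weights $\leq q$. For $k<q$, the preimage of $W_k(\cE\oplus\cS)=W_k\cE$ lies in $L_{q-1}\cK$. It therefore equals $L_{q-1}\cK\cap W_k\cN_{q-1}=L_k\cK$. We take $\cN_q=(\cE/W_{-1}\cE)\oplus\cS$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:galois}]
Choose a smooth projective compactification $j\colon X\to\bar X$ whose boundary is a divisor. By Lemma \ref{lem:jstar} and Theorem \ref{thm:canonical}, $W_\bullet\cK$ is the restriction of $W_\bullet(j_+\cK)$. So we may assume that $X$ is projective. The congruence \eqref{eq:main} with $\alpha=0$ and the conditions on its generators are preserved by $\sigma$. Hence so are conditions (1)--(3) of Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:log}
Let $X=\C$, $f=x$, $\alpha=0$ and $\cM=\C[x^{\pm1}]\oplus\C[x^{\pm1}]\log x$. Then $\cM|_U$ underlies the logarithmic variation of mixed Hodge structure. This is a non-split extension, with weights $0$ and $2$ in our normalization. So we can take $(e_1,q_1)=(1,0)$ and $(e_2,q_2)=(\log x,2)$, whose $b$-functions divide $(s+1)^2$. Besides the trivial equations for $e_1$ and $e_2$, we have
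\[ \partial_x\cdot x^s=s\,x^{-1}x^s,\qquad s^2\partial_x\cdot(\log x)x^s-s\,\partial_x\cdot x^s=s^3(x^{-1}\log x)x^s.\]
These exhibit the weight levels $0,1,2,3$ of $1$, $x^{-1}$, $\log x$, $x^{-1}\log x$. In contrast, the unweighted congruence \eqref{eq:LY} with $e=x^km$ and $k\gg0$, as in \cite[Corollary 1.7]{LY}, assigns level $0$ to $\log x$ and level $1$ to its derivative. The sets that it defines are therefore not even $\sD$-submodules.
\end{example}

\begin{example}
Algebraicity is needed for the semisimplicity of $\gr^J$. Consider the complex manifold $X=(\C\setminus\{0,1\})\times\{|z|<1\}$, with coordinates $(y,z)$. Let $\cS$ be the pullback from the first factor of an irreducible rank two connection whose monodromy around $0$ is unipotent and non-trivial. Then $\cS$ is a simple analytic $\sD_X$-module. For $f=z-2y$, the divisor $D=\{f=0\}$ is smooth and isomorphic to $\{0<|y|<1/2\}$. With $\alpha=0$ and $L$ concentrated in degree $0$, we have $J_0=\cS$ and $J_1=\cS_f$. So $\gr^J_1$ is the direct image of $\cS|_D$, which is not semisimple. This is an example of the kind requested in \cite[Problem 5.8]{LY}.
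\end{example}

\end{document}
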